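\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Kum}{\mathrm{Kum}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Riemann-Roch polynomials and Lagrangian fibrations]{Riemann-Roch Polynomials of Lagrangian Fibered Hyperkähler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

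\begin{abstract}
We give conditions on a Lagrangian fibration which force the Riemann-Roch polynomial of a hyperkähler manifold of dimension $2n$, of any deformation type, to be that of $K3^{[n]}$ or of a generalized Kummer variety. For example, it suffices that the discriminant contain no hyperplane and that some integral class restrict on the fibers to a primitive polarization of degree prime to $6$. That degree must then be $1$ or $n+1$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{hyperkähler} (HK) manifold is a simply connected compact Kähler manifold whose holomorphic $2$-forms are the multiples of one symplectic form. The Euler characteristic of a line bundle on such a manifold is a polynomial in its Beauville-Bogomolov square, called the Riemann-Roch polynomial.

Four kinds of examples are known: the series $K3^{[n]}$ and $\Kum_n$, and O'Grady's manifolds OG6 and OG10. The polynomials of the two series were found in \cite{EGL01} and \cite{Nie03}. Ríos Ortiz \cite{RO24} proved that OG6 and OG10 have the polynomials of $\Kum_3$ and $K3^{[5]}$. One is led to ask whether there are only two Riemann-Roch polynomials in each dimension; compare \cite[Conjecture 1.3]{Jia23} and \cite[Conjecture 5.1]{BS22}.

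The closest result for an unspecified deformation type is due to Debarre, Huybrechts, Macrì and Voisin \cite[Theorem 3.1]{DHMV24}, who extended the argument of Ríos Ortiz for OG10. They show that the polynomial is that of $K3^{[n]}$ if there is a Lagrangian fibration over $\P^n$ and an integral class inducing on the fibers a polarization of degree $d=1$. The proof needs a direct image of rank one, so it does not reach the Kummer polynomial. Other small values of $d$ are studied for fourfolds in \cite{DHMV24} and for sixfolds in \cite{Deb25}, where it is conjectured that $1<d\leq n$ never occurs.

Our main result (cf.\ Theorem \ref{thm:main}) puts no bound on $d$ or on the dimension. For a general Lagrangian fibration, we prove that if monodromy acts trivially on the kernel of the polarization, then either $d=1$ and the polynomial is that of $K3^{[n]}$, or $d=n+1$ and it is that of $\Kum_n$. This covers the four known cases. We also prove that the hypothesis is automatic for a primitive polarization in two situations: when the discriminant is irreducible and its general fiber is semistable, and when $d$ is prime to $6$ and the discriminant contains no hyperplane.

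There are two ingredients. The first is Mumford's theta group, which splits the direct image of the polarization into copies of a single line bundle. The action of the kernel on the total space was introduced by Kim \cite{Kim21}, for the known deformation types. The second is the finite monodromy group of the family of lines in the base, which Fu, Wang and Zheng \cite{FWZ26b} used to bound the second Betti number. We combine it with an argument in the style of Minkowski's lemma to compare the vanishing cycles of different components of the discriminant.

By the recent theorems on the SYZ conjecture \cite{EM26,OAI26b} and on the base \cite{OAI26a}, every HK manifold with $b_2\geq5$ deforms to one with a Lagrangian fibration over $\P^n$. Our proofs do not use this, but it shows that the statement one would like is the same dichotomy for \emph{every} Lagrangian fibration. We do not prove that. Three things can still go wrong: monodromy may act on the $2$- or $3$-primary part of the kernel, the discriminant may contain a hyperplane, or no integral class may restrict to the primitive polarization.

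\section{Preliminaries}

Let $X$ be a HK manifold of dimension $2n\geq4$, with symplectic form $\sigma$. Its Beauville-Bogomolov form $q$ is integral and indivisible, and the Fujiki constant $c_X$ is defined by $\int_X\alpha^{2n}=c_Xq(\alpha)^n$.

\begin{defn}
The \emph{Riemann-Roch polynomial} $RR_X(t)\in\Q[t]$ is the polynomial such that $\int_Xe^\alpha\,\mathrm{td}(X)=RR_X(q(\alpha))$ for all $\alpha\in H^2(X,\Q)$. Thus $\chi(X,L)=RR_X(q(L))$ for every line bundle $L$.
\end{defn}

We collect the known properties that we need.

\begin{lem}\label{lem:properties}
The following hold.
\begin{enumerate}
\item $RR_X$ is a deformation invariant of degree $n$, with constant term $n+1$ and leading coefficient $c_X/(2n)!$.
\item $RR_X(q(\alpha))\in\Z$ for all $\alpha\in H^2(X,\Z)$.
\item All coefficients of $RR_X$ are positive.
\item If $n=2$ and $RR_X(t)=r_2t^2+r_1t+3$, then $r_1^2<16r_2$.
\end{enumerate}
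\end{lem}
\begin{proof}
For (1) and (2) see \cite[Section 2.2]{DHMV24}. Item (3) is \cite[Theorem 1.1]{Jia23}. In (4) one has $r_1^2/(16r_2)=\int_X\mathrm{td}^{1/2}(X)$, and this is at most $131/144$ by Guan's bounds; see \cite[Lemma 4.1 and the proof of Lemma 4.2]{DHMV24}.
\end{proof}

\begin{exmp}[\cite{EGM01alias}]\label{exmp:two}
The polynomials of $K3^{[n]}$ and of $\Kum_n$ are
\[
\binom{t/2+n+1}{n}\qquad\text{and}\qquad(n+1)\binom{t/2+n}{n}.
\]
As in \cite{RO24}, we call them polynomials of $K3^{[n]}$-type and of $\Kum_n$-type.
\end{exmp}

Now let $\pi:X\to\P^n$ be a Lagrangian fibration and put $F=\pi^*\O(1)$. The map $\pi$ is equidimensional \cite{Mat00}, hence flat. Its critical values form a hypersurface $\Delta$, the \emph{discriminant} \cite[Proposition 3.1]{HO09}. Fix $b\notin\Delta$ and write $X_b$ for the fiber. The restriction $H^2(X,\Q)\to H^2(X_b,\Q)$ has rank one and kernel $F^\perp$ \cite[Lemma 2.2]{Mat16}.

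Choose a class $m\in H^2(X,\Z)$ with $\delta:=q(F,m)>0$. Then $\theta:=m|_{X_b}$ is a polarization, say of type $(d_1,\dots,d_n)$. Its \emph{degree} is
\begin{equation}\label{eq:degree}
d:=d_1\cdots d_n=\frac1{n!}\int_XF^nm^n=\frac{c_X\,\delta^n}{(2n-1)!!}.
\end{equation}
We call $\theta$ \emph{primitive} if $d_1=1$. This is automatic when $d$ is divisible by no $n$-th power other than $1$.

View $\theta$ as an alternating form on $\Lambda:=H_1(X_b,\Z)$, and set
\[
V:=\Lambda\otimes\Q,\qquad\Lambda^\vee:=\{x\in V:\theta(x,\Lambda)\subset\Z\},\qquad K:=\Lambda^\vee/\Lambda.
\]
The group $K$ is the kernel of the polarization and has order $d^2$. We write $K_p$ for its $p$-primary part. The monodromy group $\Gamma$, that is, the image of $\pi_1(\P^n\setminus\Delta,b)$ in $\mathrm{Sp}(\Lambda,\theta)$, acts on $K$.

\begin{defn}
The pair $(\pi,m)$ is \emph{general} if $\Pic(X)\otimes\Q$ is spanned by $F$ and $m$.
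\end{defn}

For a general pair $X$ is projective, by Huybrechts' criterion, and $m=c_1(M)$ for a $\pi$-ample line bundle $M$.

\begin{lem}\label{lem:deform}
Every pair $(\pi,m)$ deforms to a general pair, with the same $\delta$ and the same polarization type. If $\Delta$ contains no hyperplane, the general pair can be chosen with this property.
\end{lem}
\begin{proof}
By \cite[Theorem 1.1]{Mat16}, $\pi$ deforms along with $(X,F)$, and the periods of these deformations fill an open subset of the period domain of $F^\perp$. Having no hyperplane in $\Delta$ is an open condition, because the critical values of the family form a closed set and the space of hyperplanes is compact.

Put $\sigma'=\sigma-\delta^{-1}q(\sigma,m)F$. The map $[\sigma]\mapsto[\sigma']$ to the period domain of $\langle F,m\rangle^\perp$ is open. After a small deformation we may therefore assume that the rational classes orthogonal to $\sigma'$ are those of $\langle F,m\rangle$.

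Let $\omega$ be the Fubini-Study form. For $t\in\C$, the form $\sigma+t\pi^*\omega$ is holomorphic symplectic for a complex structure in which $\pi$ remains a Lagrangian fibration \cite{Ver15}. This structure is Kähler by \cite{SV24}. Taking $t=-\delta^{-1}q(\sigma,m)$ gives a general pair. This last step does not change the differentiable map $\pi$, so it does not change $\Delta$.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $\pi:X\to\P^n$ be a Lagrangian fibration of a HK manifold, with $n\geq2$, and let $m\in H^2(X,\Z)$ satisfy $q(F,m)>0$. Assume one of the following.
\begin{enumerate}
\item[(a)] The pair is general and $\Gamma$ acts trivially on $K$.
\item[(b)] The pair is general, $\theta$ is primitive, $\Delta$ is irreducible, and the general singular fiber is semistable.
\item[(c)] $\theta$ is primitive, $d$ is prime to $6$, and $\Delta$ contains no hyperplane.
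\end{enumerate}
Then either $d=1$ and $RR_X$ is of $K3^{[n]}$-type, or $d=n+1$ and $RR_X$ is of $\Kum_n$-type. Moreover $q$ is even, $q(F,m)=1$, and $c_X=d\,(2n-1)!!$.
\end{thm}

The three cases are Propositions \ref{prop:constant}, \ref{prop:irreducible} and \ref{prop:six}. For arbitrary $d$, Proposition \ref{prop:divides} restricts the primes that can divide it.

\begin{rem}
Each known deformation type has a general pair with $\delta=1$. Indeed, its lattice contains a hyperbolic plane, so \cite[Theorem 1.3]{DHMV24} and Lemma \ref{lem:deform} apply. By \eqref{eq:degree}, $d=1$ for $K3^{[n]}$ and OG10, and $d=n+1$ for $\Kum_n$ and OG6. In particular $\theta$ is primitive, and (a) holds by \cite[Theorem 1.1]{Kim21}. So Theorem \ref{thm:main} contains the main theorem of \cite{RO24}. When $d=1$ the group $K$ is trivial, and we recover \cite[Theorem 3.1]{DHMV24}.
\end{rem}

\section{Theta groups and direct images}\label{sec:theta}

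In this section $(\pi,m)$ is general. Since $\omega_X$ is trivial, relative Kodaira vanishing gives $R^i\pi_*M=0$ for $i>0$. By flatness, $\E:=\pi_*M$ is a vector bundle of rank $d$ with fiber $H^0(X_b,M|_{X_b})$ at $b$. As in \cite[Sections 3 and 4]{RO24}, the projection formula yields
\begin{equation}\label{eq:chi}
RR_X\bigl(q(M)+2k\delta\bigr)=\chi(\P^n,\E(k))\qquad\text{for all }k\in\Z.
\end{equation}

\begin{thm}\label{thm:theta}
Let $G$ be $K$ or one of the groups $K_p$, and write $|G|=r^2$. If $\Gamma$ acts trivially on $G$, then $G$ acts on $X$ by automorphisms over $\P^n$, and $\E\cong\E'^{\oplus r}$ for a vector bundle $\E'$ of rank $d/r$.
\end{thm}
\begin{proof}
Over $\P^n\setminus\Delta$, the fibration is a torsor under an abelian scheme polarized by $M$. The kernel of the polarization is a finite étale group scheme with fiber $K$. By hypothesis each $g\in G$ extends to a section of it. Translation by this section is a birational self-map of $X$ over $\P^n$, which we also call $g$.

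A birational self-map of a HK manifold is an isomorphism in codimension one and acts on $\Pic(X)$ by an isometry. Here $g^*F=F$. Write $g^*M=\alpha M+\beta F$ with $\alpha,\beta\in\Q$. Pairing with $F$ gives $\alpha=1$, and then $q(g^*M)=q(M)$ gives $\beta=0$. As $\Pic(X)$ is torsion-free, $g^*$ is the identity on it. In particular $g$ preserves an ample line bundle, so it is an automorphism.

The pairs $(g,\varphi)$, with $g\in G$ and $\varphi:g^*M\cong M$, form a central extension $\widetilde G$ of $G$ by $\C^*$. This group acts $\O_{\P^n}$-linearly on $\E$, with $\C^*$ acting by scalars. Restriction to $X_b$ identifies $\widetilde G$ with the part of the theta group of $M|_{X_b}$ lying over $G$. The commutator pairing is nondegenerate on $K$, hence on each $K_p$. So $\widetilde G$ has a unique irreducible representation $U$ of weight one, its dimension is $r$, and every representation of weight one is a sum of copies of it \cite[Section 1]{Mum66}. Therefore
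\[
\E\cong U\otimes\mathcal{H}om_{\widetilde G}(U\otimes\O,\E).
\]
The second factor is a direct summand of a vector bundle, hence a vector bundle.
\end{proof}

\section{Riemann-Roch polynomial for a constant kernel}

When $G=K$, the bundle $\E'$ has rank one. What remains is an arithmetic problem.

\begin{lem}\label{lem:arith}
Let $n\geq2$ and $d\geq1$ be integers, and let $\beta>-1$ be a rational number with
\[
d\,(\beta+1)(\beta+2)\cdots(\beta+n)=(n+1)!.
\]
Then $(d,\beta)$ is $(1,1)$ or $(n+1,0)$, or else $n=2$ and $(d,\beta)$ is $(8,-\frac12)$ or $(25,-\frac45)$.
\end{lem}
\begin{proof}
If $\beta$ is an integer, then $\beta\geq0$, and $\beta\geq2$ makes the product too large. This gives the first two solutions.

Otherwise write $\beta+1=u/k$ in lowest terms, with $u\geq1$ and $k\geq2$. The integer $N=u(u+k)\cdots(u+(n-1)k)$ is prime to $k$ and satisfies $dN=k^n(n+1)!$. Hence $N$ divides $(n+1)!$. On the other hand $N\geq(2n-1)!!$, which exceeds $(n+1)!$ for $n\geq5$.

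For $n=3$ or $4$, the inequality $N\leq(n+1)!$ forces $(u,k)=(1,2)$. This is impossible since $15\nmid24$ and $105\nmid120$. For $n=2$, the condition $u(u+k)\mid6$ gives $u=1$ and $k\in\{2,5\}$.
\end{proof}

\begin{prop}\label{prop:constant}
Theorem \ref{thm:main} holds under assumption \emph{(a)}.
\end{prop}
\begin{proof}
Theorem \ref{thm:theta} gives $\E\cong\O(j)^{\oplus d}$ for some integer $j$. By \eqref{eq:chi},
\begin{equation}\label{eq:binomial}
RR_X(2\delta x)=d\binom{x+\beta+n}{n},\qquad\text{where }\beta=j-\frac{q(M)}{2\delta}.
\end{equation}
The root $x=-\beta-1$ is negative by Lemma \ref{lem:properties}(3), so $\beta>-1$. Setting $x=0$ gives the equation of Lemma \ref{lem:arith}.

If $n=2$, then $r_1^2/(16r_2)=d(2\beta+3)^2/32$. This equals $1$ and $49/32$ for the two exceptional solutions, so Lemma \ref{lem:properties}(4) excludes them. Thus $(d,\beta)$ is $(1,1)$ or $(n+1,0)$.

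To find $\delta$ we argue as in \cite[Section 3.1]{DHMV24}. Take $\alpha\in H^2(X,\Z)$ and write $q(\alpha)/2\delta=u/k$ in lowest terms, with $k\geq1$. By \eqref{eq:binomial} and Lemma \ref{lem:properties}(2), $k^n$ divides $d\prod_{i=1}^n(u+(\beta+i)k)$. The product is prime to $k$, so $k^n\mid d$. Since $d\leq n+1<2^n$, we get $k=1$.

Hence $2\delta$ divides every value of $q$, and $\delta$ divides the associated bilinear form. As that form is indivisible, $\delta=1$ and $q$ is even. Now \eqref{eq:binomial} is one of the two polynomials of Example \ref{exmp:two}, and \eqref{eq:degree} gives $c_X$.
\end{proof}

\section{Riemann-Roch polynomial for an irreducible discriminant}

Let $(\pi,m)$ be general. A \emph{local monodromy} is any conjugate $T\in\Gamma$ of the image of a small loop around a smooth point of $\Delta$. These elements generate $\Gamma$, since $\P^n$ is simply connected. We use the following description, which holds because $X$ is projective of Picard number two.

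\begin{thm}[{\cite[Corollary 1.2]{KOS26}, \cite[Theorem 5.1.1 and Section 6.2]{Kim26}}]\label{thm:fibers}
The fiber over a general point of any component of $\Delta$ is reduced, and its local monodromy $T$ is of one of two kinds.
\begin{enumerate}
\item The fiber is semistable, $T$ is unipotent, and $T-1$ has rank one.
\item $T$ has order $3$, $4$ or $6$, and $T-1$ has rank two. The two eigenvalues other than $1$ are primitive roots of unity of that order.
\end{enumerate}
\end{thm}

See also \cite[Section 2.2]{FWZ26a} for this formulation. For a local monodromy $T$, put
\[
V_T:=(T-1)V,\qquad\Lambda_T:=\Lambda\cap V_T,\qquad\Lambda^\vee_T:=\Lambda^\vee\cap V_T.
\]
Fix a prime $p$. A subscript $(p)$ denotes localization at $p$.

\begin{lem}\label{lem:mu}
Suppose that $T$ is unipotent or that $p\geq5$. Then there is an integer $\mu(T)\geq0$, depending only on the conjugacy class of $T$ in $\Gamma$, such that
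\[
(\Lambda_T)_{(p)}=p^{\mu(T)}(\Lambda^\vee_T)_{(p)}.
\]
If $\mu(T)=0$, then $T$ acts trivially on $K_p$.
\end{lem}
\begin{proof}
Existence is clear when $V_T$ is a line. Otherwise the order $e$ of $T$ is prime to $p$. The projector $1-\frac1e\sum_{i<e}T^i$ then shows that $(\Lambda_T)_{(p)}$ is an orthogonal direct summand of $\Lambda_{(p)}$, so its dual lattice is $(\Lambda_T^\vee)_{(p)}$. An alternating lattice of rank two is a multiple of its dual, which gives $\mu(T)$. It is nonnegative because $\Lambda\subset\Lambda^\vee$, and invariant under conjugation because $\Gamma$ preserves both lattices.

If $\mu(T)=0$, then $(T-1)\Lambda^\vee_{(p)}\subset(\Lambda^\vee_T)_{(p)}\subset\Lambda_{(p)}$.
\end{proof}

The next lemma is where we use that $X$ is simply connected.

\begin{lem}\label{lem:vanishing}
If $\theta$ is primitive, then $\Lambda_T\not\subset p\Lambda^\vee$ for some local monodromy $T$.
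\end{lem}
\begin{proof}
Suppose not. Then for every $x\in\Lambda$, the character $\theta(x,\cdot):\Lambda\to\Fp$ vanishes on all the $\Lambda_T$. Since $\theta$ is alternating and nonzero modulo $p$, these characters span a space of dimension at least two. We show that the space of all characters $\psi:\Lambda\to\Fp$ vanishing on all the $\Lambda_T$ has dimension at most one.

Such a $\psi$ is $\Gamma$-invariant, because $(T-1)\Lambda\subset\Lambda_T$. It therefore defines a section of $R^1\pi_*\Fp$ over $\P^n\setminus\Delta$. By Theorem \ref{thm:fibers}, there is a Zariski open set $B'\subset\P^n$, with complement of codimension at least two, on which $\Delta$ is smooth and over which every fiber contains a smooth point of $\pi$. We claim that $\psi$ extends uniquely to $B'$.

Let $U$ be a small ball around a point of $\Delta\cap B'$, with local monodromy $T$, and let $X_U=\pi^{-1}(U)$. There is a section of $\pi$ over $U$. The group $\pi_1(X_{U\setminus\Delta})$ surjects onto $\pi_1(X_U)$. It is generated by $\Lambda$ and by a loop in the section, and this loop is contractible in $X_U$. So $\Lambda\to H_1(X_U,\Z)$ is surjective. By the local invariant cycle theorem \cite[Corollaire 6.2.9]{BBD82}, the kernel of $V\to H_1(X_U,\Q)$ is $V_T$. Hence the kernel of $\Lambda\to H_1(X_U,\Z)$ lies in $\Lambda_T$, and $\psi$ factors uniquely through $H_1(X_U,\Z)$. This proves the claim.

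As $\pi$ is equidimensional, the complement of $X'=\pi^{-1}(B')$ has codimension at least two, so $X'$ is simply connected. The Leray spectral sequence gives an exact sequence
\[
0=H^1(X',\Fp)\longrightarrow H^0(B',R^1\pi_*\Fp)\longrightarrow H^2(B',\Fp)=\Fp.
\]
The middle term has dimension at most one, as required.
\end{proof}

\begin{prop}\label{prop:irreducible}
Theorem \ref{thm:main} holds under assumption \emph{(b)}.
\end{prop}
\begin{proof}
All local monodromies are unipotent and conjugate to each other. For each prime $p$, the integer $\mu(T)$ is therefore independent of $T$, and it is zero by Lemma \ref{lem:vanishing}. By Lemma \ref{lem:mu}, $\Gamma$ acts trivially on every $K_p$. Now apply Proposition \ref{prop:constant}.
\end{proof}

\section{Riemann-Roch polynomial for degree prime to 6}

We keep a general pair $(\pi,m)$. When $\Delta$ is reducible we have to compare the values of $\mu$ on its components, and we do this by moving a line in the base.

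Fix a general plane $\Pi\subset\P^n$. By the Zariski-Lefschetz theorem, $\pi_1(\Pi\setminus\Delta)$ surjects onto $\Gamma$. Let $\Omega\subset\Pi^\vee$ be the open set of lines transverse to the curve $\Delta\cap\Pi$. For $\ell\in\Omega$, with inclusion $j:\ell\setminus\Delta\to\ell$, consider the parabolic cohomology
\[
H:=H^1(\ell,j_*V)\subset H^1(\ell\setminus\Delta,V).
\]
These spaces form a local system on $\Omega$. Let $W\subset\mathrm{GL}(H)$ be its monodromy group. Let $H(\Lambda)$ be the intersection of $H$ with the image of $H^1(\ell\setminus\Delta,\Lambda)$, and define $H(\Lambda^\vee)$ in the same way. Both are $W$-stable lattices in $H$.

The following lemma is \cite[Proposition 2.6 and Lemma 2.7]{FWZ26b}, where it is assumed that $n\geq6$ and $b_2\geq7$. We give the argument in order to remove these assumptions.

\begin{lem}\label{lem:finite}
The group $W$ is finite, and $H=H^W\oplus R$ with $R$ irreducible or zero.
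\end{lem}
\begin{proof}
For general $\ell$, the variety $X_\ell=\pi^{-1}(\ell)$ is smooth of dimension $n+1$, so $\sigma|_{X_\ell}\neq0$. We have $R^i\pi_*\O_X\cong\Omega^i_{\P^n}$ by \cite{Mat05}, and these locally free sheaves commute with base change. Since $\Omega^1_{\P^n}|_\ell\cong\O(-2)\oplus\O(-1)^{\oplus(n-1)}$, we get
\[
h^2(X_\ell,\O)=h^0(\ell,\Omega^2_{\P^n}|_\ell)+h^1(\ell,\Omega^1_{\P^n}|_\ell)=1.
\]
Thus $H^{2,0}(X_\ell)$ is spanned by $\sigma$. As $\ell$ moves, monodromy fixes $\sigma$, $\overline\sigma$ and an ample class from $X$. It therefore preserves the positive definite Hodge metric on $H^2(X_\ell,\mathbb R)$ as well as a lattice, so it is finite.

By the local invariant cycle theorem, $R^1\pi_*\Q|_\ell$ surjects onto $j_*V$, with kernel supported at points. So $H=H^1(\ell,R^1\pi_*\Q)$ is a subquotient of $H^2(X_\ell,\Q)$, compatibly with monodromy. Hence $W$ is finite.

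Next we check that $V$ is an irreducible $\Gamma$-module. By Deligne's semisimplicity and global invariant cycle theorems \cite{Del71}, $V$ is semisimple, $V^\Gamma=0$, and $\theta$ is the only invariant alternating form up to a scalar. Suppose that $V=V_1\oplus V_2$ with both summands nonzero and $\Gamma$-stable. By Theorem \ref{thm:fibers}, each $V_T$ is irreducible under $T$. So $V_T$ lies in one summand and $T$ is the identity on the other, which is then orthogonal to $V_T$. Since $V_1$ has no coinvariants, it is spanned by the $V_T$ that it contains. Hence $V_1\perp V_2$, and $\theta|_{V_1}\oplus0$ is a second invariant form. This is a contradiction.

So the intersection complex of $V$ on $\Pi$ is a simple perverse sheaf. The Radon transform induces an equivalence between perverse sheaves on $\Pi$ and on $\Pi^\vee$, both taken modulo constant ones \cite[Théorème 5.5]{Bry86}. (This follows from the inversion formula, which holds with rational coefficients.) The transform of our complex therefore has at most one nonconstant simple constituent in perverse degree zero. Over $\Omega$, its part of perverse degree zero is the local system $H$, up to shift. Since $W$ is finite, the decomposition follows.
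\end{proof}

Tangent lines to $\Delta$ give elements of $W$, as in \cite[Section 4]{FWZ26b}. We need to know how these act on the two lattices.

\begin{lem}\label{lem:twist}
Let $p\geq5$, let $T$ be a local monodromy around a component of $\Delta$ of degree at least two, and put $\mu=\mu(T)$. Then there is $s\in W$, $s\neq1$, such that
\begin{equation}\label{eq:twist}
(s-1)H(\Lambda)_{(p)}\subset p^{\mu}H(\Lambda^\vee)_{(p)},\qquad(s-1)H(\Lambda^\vee)_{(p)}\subset p^{-\mu}H(\Lambda)_{(p)}.
\end{equation}
\end{lem}
\begin{proof}
The component meets $\Pi$ in a curve that is not a line. A general tangent line $\ell_0$ to this curve is simply tangent at one point and transverse to $\Delta\cap\Pi$ elsewhere. Take the base point on $\ell_0\setminus\Delta$, and let $\ell$ be a nearby line through it. Two points of $\ell\cap\Delta$ are then close to the point of tangency.

Choose standard generators $\gamma_1,\dots,\gamma_k$ of $\pi_1(\ell\setminus\Delta)$, with $\gamma_1\cdots\gamma_k=1$, such that $\gamma_1$ and $\gamma_2$ reach these two points along a common path. Let $T_i\in\Gamma$ be the image of $\gamma_i$. Near a smooth point of $\Delta$ the complement has cyclic fundamental group, so $T_1=T_2$. After conjugating $T$, we may assume that both equal $T$.

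Record a cocycle $z$, with $z(\gamma\gamma')=z(\gamma)+\gamma z(\gamma')$, by its values $u_i=z(\gamma_i)$. Then $H$ is the space of tuples $u=(u_1,\dots,u_k)$ with
\[
u_i\in V_{T_i},\qquad\sum_iT_1\cdots T_{i-1}u_i=0,
\]
modulo the coboundaries $((T_i-1)x)_i$. The lattice $H(\Lambda)$ is the image of the tuples with $u_i\in\Lambda_{T_i}$, and similarly for $H(\Lambda^\vee)$.

Let $\ell$ turn once around $\ell_0$ in the pencil of lines through the base point. For a suitable orientation, this acts by the half twist $\gamma_1\mapsto\gamma_1\gamma_2\gamma_1^{-1}$, $\gamma_2\mapsto\gamma_1$, fixing the other generators. The resulting $s\in W$ sends $u$ to $(u_1+T(u_2-u_1),u_1,u_3,\dots,u_k)$. In other words,
\begin{equation}\label{eq:PL}
(s-1)u=(-Tw,\,w,\,0,\dots,0),\qquad\text{where }w=w(u):=u_1-u_2.
\end{equation}
If $u$ has entries in $\Lambda$, then $w\in\Lambda_T$. If it has entries in $\Lambda^\vee$, then $w\in\Lambda^\vee_T$. So \eqref{eq:twist} follows from Lemma \ref{lem:mu}.

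Finally, the map $w$ vanishes on coboundaries, so it is defined on $H$. For $0\neq v\in V_T$, the tuple $u=(-Tv,v,0,\dots,0)$ is a cocycle, and \eqref{eq:PL} gives $w((s-1)u)=(T+1)^2v$. This is nonzero because $-1$ is not an eigenvalue of $T$. Hence $s\neq1$.
\end{proof}

\begin{thm}\label{thm:five}
Let $(\pi,m)$ be general. If $\theta$ is primitive and $\Delta$ contains no hyperplane, then $\Gamma$ acts trivially on $K_p$ for every prime $p\geq5$.
\end{thm}
\begin{proof}
By Lemmas \ref{lem:mu} and \ref{lem:vanishing}, it is enough to show that $\mu(T)$ does not depend on $T$. Suppose that $\mu(T)>\mu(T')$, and let $s,s'\in W$ be the corresponding elements from Lemma \ref{lem:twist}. Give $H\otimes\mathbb R$ a $W$-invariant Euclidean norm.

Let $s_1$ be any conjugate of $s$ in $W$. Both lattices are $W$-stable, so the inclusions \eqref{eq:twist} are preserved by conjugation. They are also preserved by inversion, since $s^{-1}-1=-(s-1)s^{-1}$. Hence each of the four operators
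\[
A=(s'^{\,\pm1}-1)(s_1^{\pm1}-1)
\]
maps $H(\Lambda)_{(p)}$ into $p^{\mu(T)-\mu(T')}H(\Lambda)_{(p)}$. As $A$ also preserves $H(\Lambda)$, the operator $A/p$ preserves $H(\Lambda)$. Its norm is at most $4/p<1$, so its powers tend to zero. An endomorphism of a lattice with this property is nilpotent. In particular $\tr A=0$.

Adding the four traces gives
\[
\tr\bigl((2-s'-s'^{-1})(2-s_1-s_1^{-1})\bigr)=0.
\]
The two factors are symmetric and positive semidefinite, with images $\im(s'-1)$ and $\im(s_1-1)$. So these images are orthogonal.

As $s_1$ runs through the conjugates of $s$, the spaces $\im(s_1-1)$ span a nonzero $W$-stable subspace of $R$. By Lemma \ref{lem:finite} it is all of $R$. But $\im(s'-1)$ is a nonzero subspace of $R$, and we have shown it to be orthogonal to $R$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:six}
Theorem \ref{thm:main} holds under assumption \emph{(c)}.
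\end{prop}
\begin{proof}
By Lemma \ref{lem:deform} we may assume that the pair is general. The order $d^2$ of $K$ is prime to $6$, so $\Gamma$ acts trivially on $K$ by Theorem \ref{thm:five}. We conclude by Proposition \ref{prop:constant}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. When $d$ is divisible by $2$ or $3$, the same tools still control its other prime factors.

\begin{prop}\label{prop:divides}
Suppose that $\Delta$ contains no hyperplane and that $d$ is divisible by no $n$-th power other than $1$. Then $d=2^a3^{a'}d'$, where $d'$ divides $n+1$.
\end{prop}
\begin{proof}
The polarization is primitive, and by Lemma \ref{lem:deform} we may assume that the pair is general. Let $p\geq5$ and $v=v_p(d)$, so that $v<n$. By Theorems \ref{thm:five} and \ref{thm:theta}, $\E\cong\E'^{\oplus p^v}$, where the rank of $\E'$ is prime to $p$. Write
\[
\chi(\P^n,\E'(x))=\sum_{i=0}^nh_i\binom xi,\qquad h_i\in\Z,\quad h_n=\operatorname{rk}\E'.
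\]
Evaluating the polynomial identity \eqref{eq:chi} at $x_0=-q(M)/2\delta$ gives
\[
n+1=p^v\sum_{i=0}^nh_i\binom{x_0}{i}.
\]
If $v_p(x_0)<0$, the term $i=n$ has strictly smaller valuation than the others, and that valuation is at most $-n$. This forces $v\geq n$, which is excluded. So $x_0$ is $p$-integral, hence so are the binomial coefficients, and $p^v$ divides $n+1$.
\end{proof}

\begin{rem}
The inequality $4<p$ in the proof of Theorem \ref{thm:five} cannot be avoided by that argument. A finite reflection group can have roots of two lengths, whose squares are in the ratio $2$ or $3$. Some further input is needed to treat these two primes.
\end{rem}

\end{document}
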